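\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\kk{\Bbbk}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\def\rk{\operatorname{rk}}
\def\nul{\operatorname{null}}
\def\diag{\operatorname{diag}}
\def\St{\operatorname{St}}

\title{Dual defects over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that iterated circuits determine the dual defect of a toric variety in every characteristic. The companion formula, which expresses the corank of the Hessian through Cayley structures, holds for all $n$-dimensional configurations in odd characteristic $p$ if and only if $n\le 3p-5$, and it is never off by more than $n/p$. For real and complex spectra, we compute the dual defect, a largest iterated circuit, and an optimal Cayley structure deterministically, with polynomially many arithmetic operations.
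\end{abstract}

\maketitle

\section{Introduction}

The projective dual of a variety is expected to be a hypersurface, and the amount by which it fails to be one is called the \emph{dual defect}. For the toric variety $X_A$ of a lattice configuration $A$, the equation of the dual hypersurface is the $A$-discriminant of Gel'fand, Kapranov, and Zelevinsky \cite{GKZ94}. Esterov \cite{Est10,Est18} showed that this equation exists precisely when $A$ contains an \emph{iterated circuit} of full dimension. Forsg{\aa}rd \cite{For19} extended the criterion to exponential sums with real spectra, by studying the determinant of the Hessian at a singular point.

The criterion has since grown into a pair of formulas. Let $A$ have dimension $n$, and let $\delta(A)$ be the corank of the Hessian of a generic singular exponential sum with spectrum $A$. Over $\CC$, this number is the dual defect. In characteristic zero,
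\begin{equation}\label{eq:intro}
n-\max_I\,\dim I\;=\;\delta(A)\;=\;\gamma(A),
\end{equation}
where $I$ runs over the iterated circuits of $A$, and $\gamma(A)$ is a maximum over its \emph{Cayley structures}. The first equality is due to Cattani and Dickenstein \cite{CD22}, who build on \cite{DFS07,CC07}; we use it in the form given by Checa and Kaihnsa \cite{CK26}. The second was proved for lattice configurations by Furukawa and Ito \cite{FI21}. Selyanin \cite{Sel26} recently gave a combinatorial proof that the outer terms agree. He points out that his proof needs characteristic zero, and that an example of Ito violates the identity over $\FF_2$.

We address two questions which these works leave open. The first is whether the objects in \eqref{eq:intro} can be found efficiently. Both sides range over exponentially many candidates, and it is NP-hard even to decide whether $A$ has a nontrivial Cayley structure. We show that, nevertheless, a local search for the rank of the Hessian never gets stuck. It follows that the defect of a real or complex spectrum, together with optimal witnesses for both sides of \eqref{eq:intro}, can be computed deterministically with polynomially many arithmetic operations (Theorem~\ref{thm:algorithm}).

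The second question is what remains of \eqref{eq:intro} in characteristic $p>0$. The iterated circuits survive intact. The first equality holds over every field (Theorem~\ref{thm:hessian}), and a variant of it gives the dimension of the dual variety of $X_A$, whether or not $X_A$ is reflexive (Theorem~\ref{thm:dual}). The Cayley structures are more delicate, and most of our work concerns them. We determine exactly when the second equality holds for all configurations of dimension $n$: the condition is
\[
n\le 3p-5\quad\text{if $p$ is odd},\qquad\qquad n\le 2\quad\text{if $p=2$}
\]
(Theorem~\ref{thm:range}). The proof starts from a lemma of Selyanin. It reduces a smallest counterexample to a Gale dual in the plane over $\FF_p$, whose size we then bound by means of the Frobenius map.

Finally, in \S\ref{sec:gap}, we prove that $0\le\delta(A)-\gamma(A)\le n/p$ in all dimensions. For large $n$ this is optimal up to a factor of three. We do not determine the best constant, and we have no deterministic polynomial-time algorithm for $\delta(A)$ beyond the range displayed above.

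\section{Prelude: Gale Duality and the Hessian}

\subsection{The setup}
Let $\kk$ be a field of characteristic $p\ge0$. A \emph{configuration}, or \emph{spectrum}, of dimension $n$ is a $(1+n)\times N$-matrix $A=(\alpha_1,\dots,\alpha_N)$ over $\kk$, of rank $1+n$, whose row space $W$ contains the all ones vector $\one$. Repeated columns are allowed. We put
\[
L=\ker A=W^\perp,\qquad m=\dim L=N-n-1.
\]
We multiply vectors of $\kk^N$ coordinatewise, and we write $XY$ for the span of all products of elements of two subspaces $X$ and $Y$. The unital subalgebras of $\kk^N$ are the spans of the indicator vectors of the blocks of partitions of $[N]$.

For $u\in L$, the \emph{Hessian} is the symmetric matrix $H(u)=A\diag(u)A^T$. We identify its kernel with
\[
K(u)=\{v\in W \mid uv\in L\},
\]
which always contains $\one$. We define
\[
\delta(A)=\dim K(u)-1\qquad\text{for generic }u\in L.
\]
None of our invariants changes under field extensions, so we assume that $\kk$ is algebraically closed, except when discussing algorithms.

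\begin{remark}\label{rem:horn}
Over $\CC$, the elements $u\in L$ are the coefficient vectors of the exponential sums with spectrum $A$ that are singular at the origin. The Horn--Kapranov uniformization parametrizes the dual variety by their translates, and the image of its differential at $u$ is $uW+L$. This space has codimension $\dim K(u)$. Hence, $\delta(A)$ is the dual defect. The cuspidal form of \cite{For19} is nontrivial if and only if $\delta(A)=0$.
\end{remark}

\subsection{Gale duality}
By a \emph{family} we mean a finite indexed family $B$ of nonzero vectors in a vector space $V$. We write $\sigma(B)$ for its sum, and call $B$ \emph{balanced} if $\sigma(B)=0$. Its \emph{nullity} is $\nul B=\#B-\rk B$. A \emph{flat} is a subfamily $F$ containing all members of $B$ in its span, and $B/F$ is the image of $B\setminus F$ modulo that span. Flats of rank one and two are called \emph{classes} and \emph{lines}. For $t\in V^*$, let
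\[
G_B(t)=\sum_{\beta\in B}\frac{\beta\otimes\beta}{\<\beta,t\>},
\]
and let $\lambda(B)$ be the rank of this symmetric matrix for generic $t$. Notice that $G_B(t)\,t=\sigma(B)$.

Choose a basis $b_1,\dots,b_m$ of $L$, and let $\beta_1,\dots,\beta_N$ be the rows of the matrix with these columns. Then $y\in W$ if and only if $\sum y_k\beta_k=0$. Let $z$ be the number of zero rows. The remaining rows form a balanced family $B$ of nullity $n+1-z$, the \emph{Gale dual} of $A$. Every nonempty balanced family arises in this way with $z=0$.

If $u=\sum t_jb_j$ is generic and $z=0$, then $\theta\mapsto(\<\beta_k,\theta\>/\<\beta_k,t\>)_k$ maps $\ker G_B(t)$ isomorphically onto $K(u)$. Each zero row adds a coordinate vector to $K(u)$. Thus,
\begin{equation}\label{eq:delta}
\delta(A)=m+z-1-\lambda(B).
\end{equation}

A class $C$ has $\lambda(C)=1$ if $\sigma(C)\ne0$, and $\lambda(C)=0$ otherwise. We call $C$ \emph{good} if $\sigma(C)\neq0$ and $\lambda(B/C)=\lambda(B)-1$. Parts (ii) and (iv) of the next lemma have counterparts for non-splitting flags in \cite{CD22}.

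\begin{lemma}\label{lem:lambda}
Let $B$ be a family.
\begin{enumerate}[\upshape(i)]
\item The matrix $G_B$ is unchanged if a class is replaced by its sum, or deleted when that sum is zero.
\item For every flat $F$, we have $\lambda(B)\ge\lambda(F)+\lambda(B/F)$.
\item If $B$ is balanced and $\lambda(B)>0$, then $B$ has at least $\lambda(B)+1$ good classes.
\item If $\sigma(B)\ne0$, then $\lambda(B\cup\{-\sigma(B)\})=\lambda(B)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), choose coordinates $t=(t',t'')$ such that $F$ spans the linear forms in $t'$. Replace $t'$ by $\varepsilon t'$, multiply the first block row of $G_B$ by $\varepsilon$, and set $\varepsilon=0$. The result is block triangular, with diagonal blocks $G_F$ and $G_{B/F}$.

For (iii), put $\lambda=\lambda(B)$, and consider the nonzero matrix $\bigwedge^\lambda G_B$, which is homogeneous of degree $-\lambda$. Given a class $C$, choose coordinates in which its hyperplane is $t_1=0$. Only the $(1,1)$-entry of $G_B$ can have a pole there. This pole is simple, it occurs only if $\sigma(C)\neq0$, and the complementary block restricts to $G_{B/C}$. Hence, $\bigwedge^\lambda G_B$ has at most a simple pole along $t_1=0$. If it has one, then $\sigma(C)\ne0$ and $\lambda(B/C)\ge\lambda-1$, so $C$ is good by (ii). Comparing degrees, there are at least $\lambda$ good classes. If there were exactly $\lambda$, then $\bigwedge^\lambda G_B$ would be a scalar function times a constant matrix, and $\ker G_B(t)$ would not depend on the generic point $t$. This is impossible, as the kernel contains $t$ and $G_B\ne0$.

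For (iv), write $\sigma=\sigma(B)=G_B(t)\,t$. The new matrix is $G_B-\sigma\otimes\sigma/\<\sigma,t\>$. It annihilates both $\ker G_B$ and $t\notin\ker G_B$, and its rank is at least $\lambda(B)-1$.
\end{proof}

\subsection{Cayley structures}
A \emph{Cayley structure} on $A$ is a unital subalgebra $R\subset\kk^N$ contained in $W$. Equivalently, it is a partition of the rows $\beta_k$ into blocks $Q_1,\dots,Q_r$ with sum zero. The space $RL$ is the direct sum of the projections of $L$ to the blocks, so
\[
c(R):=\dim RL/L=\sum_i\rk Q_i-m.
\]
This is the least dimension of the kernel of a projection which makes the structure of join type in the sense of \cite{FI21}; see \cite[Cor.~3.10]{Sel26}. We define
\[
\gamma(A)=\max_R\,\big(\dim R-1-c(R)\big).
\]
For every $u\in L$, multiplication by $u$ gives a map $R\to RL/L$ with kernel $R\cap K(u)$. Hence,
\begin{equation}\label{eq:easy}
\dim\big(R\cap K(u)\big)\ge\dim R-c(R),\qquad\text{and}\qquad\delta(A)\ge\gamma(A).
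\end{equation}

Following \cite{Sel26}, the \emph{cost} of a partition of a balanced family $B$ into balanced blocks $Q_i$ is $\sum(\rk Q_i-1)$. We write $\nu(B)$ for the least cost, and call the partitions attaining it \emph{optimal}. In a structure attaining $\gamma(A)$, each zero row is a block of its own. Thus, $\gamma(A)=m+z-1-\nu(B)$, and
\begin{equation}\label{eq:gap}
\delta(A)-\gamma(A)=\nu(B)-\lambda(B)\ge0.
\end{equation}

If $Q$ is balanced with span $U$, then the image of $G_Q(t)$ lies in $U\cap t^\perp$. Such intersections are governed by a theorem of Lov\'asz, valid over any field; see \cite{Lov77} and \cite[\S5]{RW19}.

\begin{theorem}[Lov\'asz]\label{thm:lovasz}
Let $U_1,\dots,U_r$ be nonzero subspaces of $V$, and put $U_J=\sum_{j\in J}U_j$. For generic $t\in V^*$, the dimension of $\sum_i(U_i\cap t^\perp)$ is the minimum of $\sum_J(\dim U_J-1)$ over all partitions of $[r]$ into sets $J$. \qed
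\end{theorem}

\section{Iterated Circuits}

\begin{definition}
An \emph{iterated circuit} of $A$ is a sequence $I=(I_1,\dots,I_k)$ of disjoint subsets of $[N]$ such that, for each $j$, the columns indexed by $I_j$ are minimally linearly dependent modulo the span of those indexed by $I_1\cup\dots\cup I_{j-1}$. Its \emph{dimension} $\dim I$ is the dimension of the span of all differences $\alpha_a-\alpha_b$ with $a$ and $b$ in a common set $I_j$.
\end{definition}

Each $I_j$ adds one linear relation. Hence, every iterated circuit extends to a \emph{complete} one, with $k=m$, and this does not lower its dimension. By matroid duality, $I$ is a complete iterated circuit if and only if $I_m$ is a class of $B$, the set $I_{m-1}$ is a class of $B/I_m$, and so on; see \cite[\S2.1]{CK26}.

\begin{theorem}\label{thm:hessian}
Over any field, $\delta(A)=n-\max_I\dim I$.
\end{theorem}

\begin{proof}
Let $I$ be complete, and let $S$ be the space of vectors which are constant on each $I_j$. Then $\dim S=m+z$ and $\dim(W\cap S)=n+1-\dim I$. Also, $W\cap S$ is the kernel of the map $y\mapsto\sum y_k\beta_k$ on $S$, whose image is spanned by the sums $\sigma(I_j)$. By \eqref{eq:delta}, we must therefore show that
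\[
\lambda(B)=\max_I\,\rk\{\sigma(I_1),\dots,\sigma(I_m)\}.
\]

Given $I$, choose $t^j\in V^*$ vanishing on $I_{j+1}\cup\dots\cup I_m$, but on no member of $I_j$. Put $t=\sum\varepsilon^jt^j$. Then $G_B(t)\,\varepsilon^jt^j$ is regular at $\varepsilon=0$, with value $\sigma(I_j)$. Thus, $\lambda(B)$ is at least the rank of these sums.

Conversely, by Lemma~\ref{lem:lambda}(iii) we can choose $I_m$ good in $B$, then $I_{m-1}$ good in $B/I_m$, and so on for $\lambda(B)$ steps. Complete the sequence arbitrarily. Each of the first $\lambda(B)$ chosen sets has nonzero sum modulo the span of those chosen before it. These sums are therefore independent.
\end{proof}

\begin{remark}
If $\delta(A)=0$, then the proof yields an iterated circuit in which the relation on $I_j$ has nonzero coefficient sum for every $j\geq2$. Dropping the singletons gives the block triangular shape of \cite{Est10,For19}, so we recover their criterion. Over $\FF_2$, and for $z=0$, the number $\delta(A)+1$ is the least number of even ears in an ear decomposition of the matroid of $A$. In that case, the theorem is closely related to the work of Szegedy and Szegedy \cite{SS06}.
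\end{remark}

In positive characteristic, the Hessian need not determine the dimension of the dual variety. The iterated circuits still do, provided that we choose them modulo $p$ and measure them over $\QQ$. The proof follows the tropical method of \cite{DFS07}.

\begin{theorem}\label{thm:dual}
Let $A$ be an integer configuration whose columns generate $\ZZ^{1+n}$, and let $\bar A$ be its image over $\kk$. The dual defect of $X_A\subset\PP^{N-1}_\kk$ is
\[
n-\max_I\,\dim_\QQ I,
\]
where $I$ runs over the iterated circuits of $\bar A$, and $\dim_\QQ I$ is computed from the columns of $A$. The variety $X_A$ is reflexive if and only if this number equals $\delta(\bar A)$.
\end{theorem}

\begin{proof}
Let $L=\ker\bar A$, and let $T$ be the torus acting with weights $A$. The hyperplanes tangent to $X_A$ at the identity form $L$, so the cone over the dual variety is the closure of $T\cdot L$. We may assume that $L\neq0$. Let $E\subset[N]$ be its support, and work in the torus $(\kk^\times)^E$.

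We use three facts, valid in all characteristics \cite[Chs.~3--4]{MS15}. Tropicalization preserves dimension; it commutes with monomial maps; and the tropicalization of $L$ is the union of the cones of the complete flags of flats of the Gale dual. The cone belonging to a complete iterated circuit $I$ spans the space $S\subset\RR^E$ of vectors constant on each $I_j$. Hence, $\dim T\cdot L$ is the maximum over $I$ of the dimension of the sum of $S$ and the real row space of $A|_E$. That dimension is $m+\dim_\QQ I$, which proves the formula.

By the Monge--Segre--Wallace criterion \cite{Kle86}, $X_A$ is reflexive if and only if its conormal variety maps separably to the dual variety. That is, the differential of $T\times L\to\kk^N$ should generically have rank $\dim T\cdot L$. As in Remark~\ref{rem:horn}, this rank is $N-1-\delta(\bar A)$.
\end{proof}

\begin{example}
Let $A$ consist of the points $(0,0)$, $(1,0)$, $(0,1)$, and $(-p,2p)$ in the plane. It is a circuit with relation $(p-1,p,-2p,1)$, and it has no nontrivial Cayley structure over $\QQ$. Modulo $p$, the only circuit consists of the first and the last point. Thus, $X_A$ has dual defect one in characteristic $p$, while $\delta(\bar A)=\gamma(\bar A)=2$. In positive characteristic, Cayley structures must therefore be compared with the Hessian rather than with the dual variety.
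\end{example}

\section{The Kernel of the Hessian}

Furukawa and Ito obtain their Cayley structure from the linearity of the contact locus. We use an infinitesimal version of this idea, which also applies at points that are not known to be generic.

We need the following consequence of the Smith normal form. If a matrix over $\kk[[s]]$ has the same rank at $s=0$ as over $\kk((s))$, then every vector which it annihilates modulo $s^j$ is congruent modulo $s^j$ to a vector in its kernel. We call such a kernel vector a \emph{lift}.

\subsection{Powers of the kernel}

\begin{lemma}\label{lem:powers}
Let $u\in L$ and $v\in K(u)$. Assume that, on each of the affine spaces $u+\kk\,uv+\kk\,b_i$, the rank of $H$ is maximal at $u$. Then $K(u)^2\subset W$. Moreover, $v^jK(u)\subset W$ for all $j\ge 0$ if $p=0$, and for $0\le j<p$ if $p>0$.
\end{lemma}

\begin{proof}
Suppose first that the rank is maximal at a point $x$ on each line through $x$ in a direction $b_i$. Let $y,y'\in K(x)$. Lifting $y$ along such a line, we find $w\in W$ with $b_iy+xw\in L$. Take the scalar product with $y'\in W$. Since $xy'\in L$ is orthogonal to $w$, we obtain $yy'\perp b_i$. Hence, $K(x)^2\subset W$.

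This applies to $x=u$. It also applies to $x=u(1+sv)$ over $\kk((s))$, where $H$ has the same rank as at $u$. Assume that $j\geq1$ and that $v^iK(u)\subset W$ for all $i<j$. For $y\in K(u)$, the series $y/(1+sv)$ lies in $W$ modulo $s^j$, and its product with $x$ is $uy\in L$. It therefore has a lift to $K(x)$, and so does $v/(1+sv)$. The product of the two lifts has all its coefficients in $W$, and it is congruent to $vy/(1+sv)^2$ modulo $s^j$. Its coefficient of $s^{j-1}$ is $\pm j\,v^jy$. Thus, $v^jy\in W$ whenever $j\ne0$ in $\kk$.
\end{proof}

\begin{corollary}\label{cor:powers}
If $p>0$ and $H(u)$ has maximal rank on $L$, then $K(u)^p\subset W$.
\end{corollary}

\begin{proof}
The powers $v^{p-1}$ span $K(u)^{p-1}$, since multinomial coefficients of degree $p-1$ are nonzero in $\kk$.
\end{proof}

\subsection{A local criterion}
Let $R(u)$ be the subalgebra generated by $K(u)$. Two indices $k$ and $l$ lie in the same block of $R(u)$ if and only if $v_k=v_l$ for all $v\in K(u)$, that is, if and only if $\alpha_k-\alpha_l$ lies in the image of $H(u)$. We record this information in the sum of ranks
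\[
\Psi(u)=\rk H(u)+\sum_{k<l}\rk\big(H(u)\mid\alpha_k-\alpha_l\big).
\]
Each summand is lower semicontinuous. Hence, $\Psi$ is maximal at a point of an affine space if and only if every summand is.

\begin{proposition}\label{pro:local}
Assume that $R(u)\subset W$, and that $\Psi$ is maximal at $u$ on each line $u+\kk\,b_i$. Then
\[
\delta(A)=\dim K(u)-1=\dim R(u)-1-c\big(R(u)\big)=\gamma(A).
\]
\end{proposition}

\begin{proof}
Write $R=R(u)$. All the ranks in $\Psi$ are the same at $u+sb_i$, over $\kk((s))$, as at $u$. So the elements of $K(u+sb_i)$ are constant on the blocks of $R$, and every $y\in K(u)$ has a lift $y+sw+\cdots$ with $w\in R$. The coefficient of $s$ gives $b_iy+uw\in L$. Thus, $K(u)$ is contained in
\[
\{y\in R\mid yL\subset uR+L\}.
\]
This subspace is closed under multiplication, because $y(uR+L)\subset uR+yL$ for $y\in R$. It is therefore all of $R$, and $RL=uR+L$. In other words, the map $R\to RL/L$ is surjective. Its kernel is $K(u)$, so $\dim K(u)=\dim R-c(R)$. We conclude that $\delta(A)\le\dim K(u)-1\le\gamma(A)$, and \eqref{eq:easy} gives equality.
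\end{proof}

We deduce, over any field, the uniqueness statement of \cite{FI21,Sel26}.

\begin{corollary}\label{cor:coarsest}
Let $B$ be a nonempty balanced family with $\lambda(B)=\nu(B)$. For generic $u$, the partition given by $R(u)$ is optimal, and every optimal partition refines it. Each of its blocks $Q$ has $\lambda(Q)=\rk Q-1$.
\end{corollary}

\begin{proof}
If $R$ is optimal, then $K(u)\subset R$ by \eqref{eq:easy}, and so $R(u)\subset R\subset W$. Now apply Proposition~\ref{pro:local}. The last claim follows from $\lambda(B)\le\sum\lambda(Q)\le\sum(\rk Q-1)=\nu(B)$.
\end{proof}

We call this the \emph{coarsest} optimal partition.

\subsection{Computing the defect}
The algorithm below improves a point step by step, using auxiliary ranks to break ties. This strategy goes back to Geelen's work on matrix completion \cite{Gee99}.

\begin{theorem}\label{thm:algorithm}
Let $\kk$ have characteristic zero. There is a deterministic algorithm which, using $N^{O(1)}$ arithmetic operations and zero tests in $\kk$, computes $\delta(A)$, an iterated circuit of dimension $n-\delta(A)$, and a Cayley structure $R$ with $\dim R-1-c(R)=\delta(A)$. For rational $A$, its bit complexity is polynomial.
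\end{theorem}

\begin{proof}
Put $D=(n+1)\big(1+\binom N2\big)$ and $\Gamma=\{0,1,\dots,D\}$. We have $0\le\Psi\le D$. On a line or a plane in $L$, the maximum of $\Psi$ is attained wherever a certain nonzero product of minors, of degree at most $D$, does not vanish. It is therefore attained on every grid $\Gamma$, respectively $\Gamma^2$.

We maintain a point $u=\sum t_ib_i$ with $t\in\Gamma^m$, starting from $u=0$. In each round, we compute a basis $v^{(1)},v^{(2)},\dots$ of $K(u)$. We then find an integer $0\le h\le N^3$ such that $v=\sum h^iv^{(i)}$ takes distinct values on the blocks of $R(u)$. One exists, since each pair of blocks excludes at most $N$ values of $h$. This element $v$ generates $R(u)$. We evaluate $\Psi$ at the points
\[
u+a\,uv+a'b_i,\qquad a,a'\in\Gamma,\quad i\in[m].
\]
If one of them has a larger value than $u$, we move there. We then replace its coordinates, one at a time, by elements of $\Gamma$ which maximize $\Psi$. This does not decrease $\Psi$, and we begin a new round.

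After at most $D$ improvements, no larger value is found. Then Lemma~\ref{lem:powers} gives $R(u)\subset W$, and Proposition~\ref{pro:local} shows that $\delta(A)=\dim K(u)-1$ and that $R(u)$ is the required Cayley structure.

By \eqref{eq:delta}, we can now compute $\lambda$ for any balanced family. Hence, we can test which classes are good, and carry out the construction in the proof of Theorem~\ref{thm:hessian} with at most $N^2$ such computations. Finally, every round starts from a point of $\Gamma^m$ and consists of linear algebra. For rational input, all numbers thus have polynomial size.
\end{proof}

\begin{remark}
Let $a_1,\dots,a_k$ be positive integers with sum $2s$. The circuit with Gale dual $(a_1,\dots,a_k,-s,-s)$ has a nontrivial Cayley structure if and only if some of the $a_i$ sum to $s$. Deciding the existence of such a structure is therefore NP-hard, although an optimal structure can be found in polynomial time.
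\end{remark}

\section{Cayley Structures in Positive Characteristic}

From now on, $p>0$. We put $n_p=3p-4$ if $p$ is odd, and $n_2=3$.

\begin{example}\label{ex:plane}
Let $B$ be a balanced family of rank three, with no two vectors parallel, all of whose lines are balanced. Then $G_{B/\beta}=0$ for every $\beta\in B$, so $\lambda(B)=1$ by Lemma~\ref{lem:lambda}. Every balanced subfamily has rank at least two, so $\nu(B)=2$.

For $p=2$, the family $\FF_2^3\setminus\{0\}$ has these properties. This is Ito's example, see \cite[Rem.~2.6]{Sel26}. For odd $p$, take the $3p$ vectors
\[
(1,x,0),\qquad(1,y,1),\qquad(-2,-w,-1),\qquad x,y,w\in\FF_p.
\]
The lines are the three displayed groups and the triples with $w=x+y$, and they are all balanced. In both cases, $B$ is the Gale dual of a configuration of dimension $n_p$.
\end{example}

\begin{theorem}\label{thm:range}
Let $\kk$ have characteristic $p>0$. If $n<n_p$, then $\delta(A)=\gamma(A)$ for every configuration $A$ of dimension $n$. For every $n\ge n_p$, there is a configuration of dimension $n$ over $\FF_p$ with $\delta(A)>\gamma(A)$.
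\end{theorem}

The second statement follows by adding zero rows to Example~\ref{ex:plane}. We prepare for the first in the next two subsections.

\subsection{Contracting a good vector}\label{ssec:contract}
Let $B$ be a balanced family of rank $m$ spanning $V$, with no two vectors parallel. Let $\beta\in B$ be good, and assume that $B'=B/\beta$ satisfies $\lambda(B')=\nu(B')$. Let $Q_1,\dots,Q_r$ be the coarsest optimal partition of $B'$. Write $V_i\subset V/\kk\beta$ for the span of $Q_i$, and $d_i=\dim V_i$. For nonempty $J\subset[r]$, put
\[
V_J=\sum_{j\in J}V_j,\qquad e(J)=\dim V_J-\sum_{j\in J}(d_j-1).
\]
The function $e$ is submodular, and it equals one on singletons. Merging blocks strictly increases the cost, so
\begin{equation}\label{eq:strict}
e(J)\ge2\qquad\text{whenever }\#J\ge2.
\end{equation}
In particular, $V_i\cap V_j=0$ for $i\ne j$, and each class of $B'$ lies in a single block.

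The following lemma is due to Selyanin \cite[Lem.~5.2]{Sel26}. We include a proof in our notation. In its statement, $Q_i$ is regarded as a subfamily of $B$.

\begin{lemma}\label{lem:selyanin}
For each $i$, either $\sigma(Q_i)=-\beta$, or $\sigma(Q_i)=0$ and $\lambda(Q_i)\le d_i-1$.
\end{lemma}

\begin{proof}
The subfamily $F=Q_i\cup\{\beta\}$ is a flat. For $j\ne i$, the space $V_j$ maps isomorphically to its image modulo $F$, so the block $Q_j$ of $B/F$ has $\lambda=d_j-1$. If $i\notin J$, then \eqref{eq:strict}, applied to $J\cup\{i\}$, shows that the image of $V_J$ has dimension at least $1+\sum_J(d_j-1)$. By Theorem~\ref{thm:lovasz}, the matrices $G$ of the blocks of $B/F$ have independent images. Hence, $\lambda(B/F)=\sum_{j\ne i}(d_j-1)$. As $\lambda(B)=1+\sum_j(d_j-1)$, Lemma~\ref{lem:lambda}(ii) gives $\lambda(F)\le d_i$.

Write $\sigma(Q_i)=-\mu\beta$, and assume that $\mu\ne1$. By parts (iv) and (i) of Lemma~\ref{lem:lambda}, the family $Q_i\cup\{\mu\beta\}$ has $\lambda\le d_i-1$; the last vector is omitted if $\mu=0$. If $\mu\ne0$, then contracting $\mu\beta$ shows that this family has $\lambda\ge1+(d_i-1)$. So $\mu=0$.
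\end{proof}

Let $Y$ be the set of indices $i$ with $\sigma(Q_i)=-\beta$, and let $q=\#Y$. Since $B$ is balanced,
\[
q\equiv1\pmod p.
\]

\begin{lemma}\label{lem:count}
We have $\nul B\ge(3q-1)/2$. If $m=3$, $q=r=p+1$, and all $d_i=1$, then the points $V_i$ of the line $\PP(V/\kk\beta)$ form a set projectively equivalent to $\PP^1(\FF_p)$.
\end{lemma}

\begin{proof}
Let $A$ have Gale dual $B$, and let $u\in L$ correspond to a generic $t\in\beta^\perp$. Then $H(u)$ is also the generic Hessian of the configuration with Gale dual $B'$. Its kernel has dimension
\[
\kappa=m-1-\lambda(B')=m-\lambda(B).
\]
Thus, $H(u)$ has maximal rank, and $K(u)^p\subset W$ by Corollary~\ref{cor:powers}.

By Corollary~\ref{cor:coarsest}, each $v\in K(u)$ has a constant value $v_i$ on $Q_i$, and these values are distinct for generic $v$. Let $v_0$ be the coordinate of $v$ at $\beta$. A vector of this shape lies in $W$ if and only if $v_0=\sum_Yv_i$. Since $K(u)^2\subset W$, the vectors $(v_0,(v_i)_{i\in Y})$ form a totally isotropic subspace for the nondegenerate bilinear form $\sum_Yv_iv_i'-v_0v_0'$. Hence, $\kappa\le(q+1)/2+r-q$.

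Each $Q_i$ is dependent modulo $\beta$, so $\#B\ge1+\sum(d_i+1)$. Also, $\sum(d_i-1)=m-1-\kappa$. It follows that
\[
\nul B\ge2r-\kappa\ge r+\frac{q-1}2\ge\frac{3q-1}2.
\]

For the second claim, take a generic $v$, and subtract a multiple of $\one$ so that $v_0=0$. There is a $\theta\in\beta^\perp$ such that $v_i=\<x,\theta\>/\<x,t\>$ for nonzero $x\in V_i$. Hence, the $v_i$ are the values at the points $V_i$ of a projective coordinate. From $v^j\in W$ we get $\sum v_i^j=0$ for $1\le j<p$. By Newton's identities, the $v_i$ are the roots of a polynomial $x^{p+1}+ax+b$. The span of the binary forms $x^{p+1},x^py,xy^p,y^{p+1}$ is stable under linear substitutions. Moving three roots to $0$, $1$, and $\infty$ therefore turns the polynomial into a multiple of $x^py-xy^p$.
\end{proof}

\subsection{The plane case}

\begin{proposition}\label{pro:plane}
Let $p$ be odd, and let $B$ be a balanced family of rank three, with no two vectors parallel, all of whose lines are balanced. Assume that, for each $\beta\in B$, the lines through $\beta$ form a set projectively equivalent to $\PP^1(\FF_p)$. Then $\#B\ge3p$.
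\end{proposition}

\begin{proof}
Put $N=\#B$, and suppose that $N<3p$. View $B$ as a subset of $\PP^2$. Every line of $B$ has at least three points.

Take three non-collinear points of $B$ as the coordinate points. A line of $B$ through one vertex, other than the sides, contains a point of $B$ lying on no side of the triangle. We take it as the unit point. At each vertex, three of the lines of $B$ are now defined over $\FF_p$, and hence they all are. It follows that $B\subset\PP^2(\FF_p)$. Write $\beta_k=c_kx_k$ with $x_k\in\FF_p^3$ and $c_k\in\kk^\times$. Each point of $B$ lies on $p+1$ lines of $B$. Thus, every rational line which meets $B$ is a line of $B$, and is balanced.

For $\xi\in\FF_p^3$, the number $1-\<x_k,\xi\>^{p-1}$ is one or zero according to whether $\<x_k,\xi\>$ vanishes or not. Consequently,
\begin{equation}\label{eq:moments}
\sum_kc_kx_k\,\<x_k,t\>^{p-1}=0
\end{equation}
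holds for all $t\in\FF_p^3$. Having degree less than $p$, it holds identically in $t$.

Let $t^{(p)}=(t_1^p,t_2^p,t_3^p)$. Equation \eqref{eq:moments} says that $G_B(t)\,t^{(p)}=0$. Since also $G_B(t)\,t=0$ and $G_B\neq0$, we can write
\[
G_B(t)=\frac{f(t)}{\prod_k\<x_k,t\>}\;\rho(t)\otimes\rho(t),\qquad\rho(t)=t\times t^{(p)},
\]
with $f\ne0$. The entries of $\rho$ have finitely many common zeros in $\PP^2$, and hence no common factor. Therefore $f$ is a polynomial, homogeneous of degree $N-1-2(p+1)$.

Choose a rational point outside $B$. Each of the $p+1$ rational lines through it contains either no point of $B$ or at least three. So one of them, say $\xi\in\FF_p^3$, misses $B$. Normalize the $x_k$ by $\<x_k,\xi\>=1$. Comparing coefficients in \eqref{eq:moments}, we get $\sum c_k\phi(x_k)=0$ for all forms $\phi$ of degree $p$. Multiplying by powers of $\xi$, the same holds in all lower degrees. In the expansion
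\[
G_B(\xi+\tau)=\sum_{j\ge0}(-1)^j\sum_kc_k\,\<x_k,\tau\>^j\,x_k\otimes x_k,
\]
the terms with $j\le p-2$ thus vanish. On the other hand, $\rho(\xi+\tau)$ has the nonzero linear part $\tau\times\xi$. Hence, $f$ vanishes to order at least $p-3$ at $\xi$. This gives $N-2p-3\ge p-3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
By \eqref{eq:gap}, we must show that $\lambda(B)=\nu(B)$ for every balanced family of nullity at most $n_p$. Let $B$ be a counterexample with as few members as possible. Passing to a subfamily, or contracting a flat, does not increase the nullity. So the equality holds for all proper balanced subfamilies and all proper contractions of $B$.

The operation in Lemma~\ref{lem:lambda}(i) preserves $\lambda$, does not increase the nullity, and does not decrease $\nu$. Hence, no two vectors of $B$ are parallel. In particular, $\lambda(B)\geq1$. Let $\beta$ be any good vector, and use the notation of \S\ref{ssec:contract}.

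\medskip\noindent
\emph{Step 1: $p$ is odd and $q=p+1$.}
Suppose that $Y=\{i\}$. The block $Q_i\cup\{\beta\}$ is balanced and has cost $d_i$. By Lemma~\ref{lem:selyanin} and minimality, every other $Q_j$ has a balanced partition of cost at most $d_j-1$. The total cost is at most $\lambda(B)$, a contradiction. So $q>1$.

If $p=2$, then $q\ge3$, and Lemma~\ref{lem:count} gives $\nul B\ge4>n_2$. If $p$ is odd and $q\ge2p+1$, it gives $\nul B\ge3p+1>n_p$. This leaves the case stated.

\medskip\noindent
\emph{Step 2: $\lambda(B)=1$.}
Suppose that $\lambda'=\lambda(B')$ is positive. Let $C$ be a good class of $B'$, contained in the block $Q_i$. Then $d_i\ge2$, because a block of rank one is a class with sum zero. We claim that there is a set $J\subset[r]\setminus\{i\}$ with
\begin{equation}\label{eq:cluster}
\#(J\cap Y)\ge p,\qquad e(J)=2,\qquad C\subset V_J.
\end{equation}

The subfamily $\ell=C\cup\{\beta\}$ is a line of $B$ with $\sigma(\ell)\ne0$, and $\lambda(B/\ell)=\lambda'-1$. There is a $\beta'\in C$ not parallel to $\sigma(\ell)$. Indeed, this is clear if $\#C=1$, and otherwise at most one member of $C$ is excluded. By Lemma~\ref{lem:lambda}(ii), applied in $B$ and in $B/\beta'$, we have $\lambda(B/\beta')=\lambda'$.

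Consider the coarsest optimal partition of $B/\beta'$. One of its blocks properly contains the class $\ell\setminus\{\beta'\}$. Contracting this class, we get a balanced partition of $B/\ell$ of cost at most $\lambda'-1$. It is optimal, so it refines the coarsest optimal partition $\mathcal C$ of $B/\ell$. Therefore, \emph{all blocks of $\mathcal C$, with at most one exception, have their sum in $\kk\beta'$.}

In the same way, $Q_i\setminus C$ and the $Q_j$ with $j\ne i$ form an optimal partition of $B/\ell$. The blocks of $\mathcal C$ thus correspond to the sets $J$ of a partition of $[r]$. Let $\epsilon_J$ be one if $C\subset V_J$, and zero otherwise. That $\mathcal C$ has cost $\lambda'-1$ means that
\[
\sum_J\big(e(J)-1-\epsilon_J\big)=-1.
\]
By \eqref{eq:strict}, the only term that can be negative is that of $J=\{i\}$, which equals $-1$. So $\{i\}$ is one of the sets, and all other terms vanish. In particular, every $J$ with $\#J\ge2$ has $e(J)=2$ and $C\subset V_J$.

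For $J\ne\{i\}$, the corresponding block has sum $-\#(J\cap Y)\,\beta$. Hence, at most one of the numbers $\#(J\cap Y)$ is not divisible by $p$. They add up to $p$ or $p+1$, so one of them is at least $p$. This proves \eqref{eq:cluster}.

By Lemma~\ref{lem:lambda}(iii), $B'$ has at least $\lambda'+1$ good classes, while at most $\lambda'$ blocks have $d_i\ge2$. So some block $Q_i$ contains two good classes $C$ and $C'$. Let $J$ and $J'$ be the corresponding sets. They share at least $p-1\ge2$ elements of $Y$. By submodularity and \eqref{eq:strict}, we get $e(J\cup J')\le2$. The space $V_{J\cup J'}\cap V_i$ contains both $C$ and $C'$, so
\[
e\big(J\cup J'\cup\{i\}\big)=e(J\cup J')+1-\dim\big(V_{J\cup J'}\cap V_i\big)\le1.
\]
This contradicts \eqref{eq:strict}.

\medskip\noindent
\emph{Step 3: reduction to the plane.}
Since $\lambda(B)=1$, every $\beta\in B$ is good and has $\lambda(B/\beta)=0$. The blocks $Q_i$ are then the classes of $B/\beta$, that is, the lines through $\beta$ with $\beta$ removed. The sum of a line is a multiple of each of its members, and hence zero. Thus $Y=[r]$, and $r=p+1$ by Step~1.

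We have $\rk B\ge3$, as otherwise $\nu(B)\le1$. A flat of rank three is the union of its lines through any one of its members. So its sum is a multiple of each member, and it is balanced. It is a counterexample by Example~\ref{ex:plane}, and hence it is all of $B$. By Lemma~\ref{lem:count} and Proposition~\ref{pro:plane}, we conclude that $\nul B\ge3p-3>n_p$. This contradiction completes the proof. \qed

\begin{corollary}
Over a finite field of characteristic $p$, and for $n<n_p$, the number $\delta(A)$ and a largest iterated circuit can be computed in deterministic polynomial time.
\end{corollary}

\begin{proof}
The largest value of $\dim U-\dim\sum_{u\in L}H(u)U$, over all subspaces $U$, is the non-commutative corank of the matrix space $H(L)$. It is computable in deterministic polynomial time \cite{IQS18}, and it is at most $\delta(A)+1$. A Cayley structure $U=R$ gives the value $\dim R-c(R)$. By Theorem~\ref{thm:range}, the non-commutative corank thus equals $\delta(A)+1$. The same applies to all contractions of the Gale dual, so we find the iterated circuit as in Theorem~\ref{thm:algorithm}.
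\end{proof}

\section{Large Dimensions: The Size of the Gap}\label{sec:gap}

For a subspace $Z\subset\kk^N$, let $\St(Z)$ be the subalgebra of all $y$ with $yZ\subset Z$. Kneser's theorem for codes, due to Mirandola and Z\'emor \cite[Thm.~3.3]{MZ15}, states that nonzero subspaces $X,Y\subset\kk^N$ satisfy
\[
\dim XY\ge\dim X+\dim Y-\dim\St(XY).
\]

\begin{theorem}\label{thm:gap}
Every configuration of dimension $n$ in characteristic $p>0$ satisfies
\[
0\le\delta(A)-\gamma(A)\le n/p.
\]
For every $n$, there is one over $\FF_p$ with $\delta(A)-\gamma(A)=\lfloor(n+1)/(n_p+1)\rfloor$.
\end{theorem}

\begin{proof}
Put $g(B)=\nu(B)-\lambda(B)$. We show by induction on $\#B$ that $p\,g(B)\le\nul B-1$ for every nonempty balanced family $B$. Let $B$ be the Gale dual of $A$, with $z=0$, and let $K=K(u)$ for a generic $u=\sum t_jb_j$. We have $K^p\subset W$ by Corollary~\ref{cor:powers}. Moreover, $\dim K=m-\lambda(B)\ge1+g(B)$, because $\nu(B)\le m-1$.

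If $\St(K^p)=\kk\one$, then $\St(K^j)=\kk\one$ for all $j\le p$. Kneser's theorem gives
\[
\nul B=\dim W\ge\dim K^p\ge1+p\,(\dim K-1)\ge1+p\,g(B).
\]

Otherwise, $\St(K^p)$ defines a partition of $B$ into at least two blocks $B_i$, whose indicator vectors multiply $K$ into $W$. This means that each $B_i$ is balanced and that $\ker G_B(t)\subset\ker G_{B_i}(t)$. So the image of $G_{B_i}(t)$ lies in that of $G_B(t)$. Choose an optimal partition of each $B_i$, and let $U_{ij}$ be the spans of its blocks. The image of $G_{B_i}(t)$ has codimension at most $g(B_i)$ in $\sum_j(U_{ij}\cap t^\perp)$. Hence,
\[
\dim\sum_{i,j}\big(U_{ij}\cap t^\perp\big)\le\lambda(B)+\sum_ig(B_i).
\]
By Theorem~\ref{thm:lovasz}, the left-hand side is the cost of a balanced partition of $B$. Thus, $g(B)\le\sum g(B_i)$. Since $\sum\nul B_i\le\nul B$, the bound follows by induction.

For the last statement, place $k$ copies of Example~\ref{ex:plane} in independent subspaces. The resulting family has nullity $k(n_p+1)$ and $\lambda=k$. Splitting a balanced block along the summands does not increase the cost, so $\nu=2k$. Take $k=\lfloor(n+1)/(n_p+1)\rfloor$, and add zero rows to reach dimension $n$.
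\end{proof}

\begin{remark}
An efficient algorithm for $\delta(A)$ in all dimensions and characteristics would have to handle maximum matchings. Given a graph on $[n]$, let $A$ consist of the origin, the unit vectors $e_i$, and the points $e_i+e_j$ for the edges $ij$. In characteristic two, the generic Hessian is the Tutte matrix of the graph, so $n-\delta(A)$ is twice the matching number.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CD22}
Cattani, E. and Dickenstein, A., \emph{Non-splitting flags, iterated circuits, $\underline\sigma$-matrices, and Cayley configurations}, Vietnam J. Math. \textbf{50} (2022); arXiv:2105.00302.

\bibitem{CK26}
Checa, C. and Kaihnsa, N., \emph{Combinatorics of degeneracy in vertical systems}, arXiv:2610.14803, 2026.

\bibitem{CC07}
Curran, R. and Cattani, E., \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.

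\bibitem{DFS07}
Dickenstein, A., Feichtner, E. M., and Sturmfels, B., \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{Est10}
Esterov, A., \emph{Newton polyhedra of discriminants of projections}, Discrete Comput. Geom. \textbf{44} (2010), 96--148.

\bibitem{Est18}
Esterov, A., \emph{Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. \textbf{20} (2018), 15--59.

\bibitem{For19}
Forsg{\aa}rd, J., \emph{Defective dual varieties for real spectra}, J. Algebraic Combin. \textbf{49} (2019); arXiv:1710.02434.

\bibitem{FI21}
Furukawa, K. and Ito, A., \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1605.05801.

\bibitem{Gee99}
Geelen, J. F., \emph{Maximum rank matrix completion}, Linear Algebra Appl. \textbf{288} (1999), 211--217.

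\bibitem{GKZ94}
Gel'fand, I. M., Kapranov, M. M., and Zelevinsky, A. V., \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{IQS18}
Ivanyos, G., Qiao, Y., and Subrahmanyam, K. V., \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593.

\bibitem{Kle86}
Kleiman, S. L., \emph{Tangency and duality}, Proceedings of the 1984 Vancouver conference in algebraic geometry, CMS Conf. Proc., vol.~6, 1986, pp.~163--225.

\bibitem{Lov77}
Lov\'asz, L., \emph{Flats in matroids and geometric graphs}, Combinatorial surveys, Academic Press, London, 1977, pp.~45--86.

\bibitem{MS15}
Maclagan, D. and Sturmfels, B., \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem{MZ15}
Mirandola, D. and Z\'emor, G., \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015); arXiv:1501.06419.

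\bibitem{RW19}
Raz, O. E. and Wigderson, A., \emph{Subspace arrangements, graph rigidity and derandomization through submodular optimization}, arXiv:1901.09423, 2019.

\bibitem{Sel26}
Selyanin, F., \emph{Dual defects of lattice configurations: non-splitting flags and optimal Cayley decompositions}, arXiv:2612.36951, 2026.

\bibitem{SS06}
Szegedy, B. and Szegedy, C., \emph{Symplectic spaces and ear-decomposition of matroids}, Combinatorica \textbf{26} (2006), 353--377.

\end{thebibliography}

\end{document}
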